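\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\title{Coarse amenability versus Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coarse amenability, girth, partitions of unity, Property A, Thompson's groups}
\subjclass[2020]{Primary 20F65; Secondary 51F30, 46L05}

\begin{document}

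\begin{abstract}
It is unknown whether Thompson's groups $F$, $T$, and $V$ have Property A. We prove that they have it up to a subpolynomial error. For every $\epsilon>0$ they carry an $\epsilon$-Lipschitz barycentric partition of unity whose carriers at $g$ have diameter at most $\exp(C(\log(2+|g|))^{1-\delta})$ for some $C,\delta>0$. Consequently, every $n$-vertex subgraph of their Cayley graphs falls into components of size $\exp((\log n)^{o(1)})$ after removal of an $\epsilon$-fraction of its edges. In particular, these groups do not coarsely contain Ostrovskii's graphs, which fail Property A but embed in $l_1$ with bounded distortion.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the question of whether Thompson's groups $F\subset T\subset V$ are coarsely amenable. We do not settle it. We construct covers of these groups that meet all requirements of coarse amenability but one: the diameters of their elements are allowed to grow with the distance to the identity, more slowly than any power of that distance.

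Property A was introduced by G.~Yu \cite{Yu}. For finitely generated groups it is the same as exactness (see \cite{Oz}). Cencelj, Dydak, and Vavpeti\v c \cite{CDV} expressed it through horizons of covers, under the name of coarse amenability, and used that form to treat expanders and graphs of large girth \cite{Wi} by one argument. Property A implies coarse embeddability in the Hilbert space. The converse fails for spaces of bounded geometry, by Arzhantseva, Guentner, and \v Spakula \cite{AGSp}, and for groups, by Osajda \cite{Osa}. Ostrovskii \cite{Os} found graphs of large girth that even embed in $l_1$ with bounded distortion.

Thompson's groups lie in the gap between the two properties. Farley \cite{Fa} proved that they are a-T-menable. Hilbert compression greater than $\frac12$ would give Property A \cite{GK}, but Arzhantseva, Guba, and Sapir \cite{AGSa} showed that the compression of $F$ is exactly $\frac12$. Dranishnikov and Sapir \cite{DS} studied the problem via dimension growth, and Scarparo \cite{Sc} showed that it has the same answer for $F$ and $T$. Two further routes were closed in 2026, when $F$ turned out to be neither amenable \cite{OAI} nor weakly amenable \cite{Fu}.

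Our main result is the following.

\begin{Theorem}\label{Main}
Let $G$ be $F$, $T$, or $V$ with a word metric $d$. There is $L>0$ such that for every integer $q\ge2$ there are partitions $\mathcal P_0,\ldots,\mathcal P_{q-1}$ of $G$ with the following properties:\\
a. any $g,h\in G$ lie in different cells of $\mathcal P_a$ for at most $L\cdot d(g,h)$ values of $a$,\\
b. the cell of $\mathcal P_a$ containing $g$ has diameter at most $\rho_q(|g|)$, where
$$\rho_q(t)=L\cdot4^q\cdot q^{\,L(\log(2+t))^{1-1/q}}.$$
\end{Theorem}

For fixed $q$ one has $\rho_q(t)=t^{o(1)}$. A bound independent of $t$ would give Property A.

By a theorem of Elek \cite{El}, a graph of bounded degree has Property A exactly if its finite subgraphs can be cut into components of bounded size by removing an arbitrarily small fraction of their edges. Theorem \ref{Main} yields such cuts with slowly growing components. Regular maps, which include coarse embeddings, are defined in \ref{RegularDef}.

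\begin{Theorem}\label{Finite}
For all $K\ge1$ and $\epsilon>0$ there are $C,\delta>0$ with the following property. If a graph with $n\ge16$ vertices has a $K$-regular map to $V$, then one can remove at most an $\epsilon$-fraction of its edges so that each component has at most
$$\exp\exp\big(C(\log\log n)^{1-\delta}\big)$$
vertices.
\end{Theorem}

This does not follow from embeddability in the Hilbert space or in $l_1$. Indeed, Ostrovskii's graphs violate the conclusion (see \ref{Covers} and \ref{OstrovskiiRemark}), so they do not coarsely embed in $F$, $T$, or $V$.

The proof of \ref{Main} uses two ideas from theoretical computer science. One is Valiant's depth reduction for acyclic graphs \cite{Va}, which goes back to Erd\H os, Graham, and Szemer\'edi \cite{EGS}. The other is the decomposition of a tree into heavy paths, as in Sleator and Tarjan \cite{ST}. We apply both to the acyclic graph formed by all restrictions of elements of $V$ to cylinders.

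\subsection{Organization of the paper}
Section \ref{Basic} recalls coarse amenability and Thompson's groups, and introduces subpolynomial amenability.

In Section \ref{Marks} we mark a sparse set of restrictions of elements of $V$. The point is that every element is assembled from few marked restrictions.

In Section \ref{MainSection} we prove Theorem \ref{Main} and translate it into the language of covers and partitions of unity.

In Section \ref{Graphs} we prove Theorem \ref{Finite} and apply it to graphs of large girth and to their homology covers.

Section \ref{Addendum} contains an application to ghost operators and some open problems.

\section{Basic concepts}\label{Basic}

In this section we fix terminology. A finitely generated group $G$ carries the word metric $d(g,h)=|g^{-1}h|$ of a finite symmetric generating set $S$. Thus a subset of diameter at most $D$ has at most $(|S|+1)^D$ elements. Graphs have no loops or multiple edges.

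\subsection{Covers and partitions of unity}

Covers are indexed families, so a set may occur in a cover several times.

\begin{Definition}[\cite{CDV}]
The \textbf{horizon} of $A\subset G$ in a cover $\mathcal U=\{U_i\}_{i\in I}$ is
$$\hor(A,\mathcal U)=\{i\in I\mid A\cap U_i\ne\emptyset\}.$$
If $\mathcal U$ is point-finite, its \textbf{barycentric partition of unity} $p_{\mathcal U}:G\to l_1(I)$ sends $g$ to the uniform probability measure on $\hor(g,\mathcal U)$.
\end{Definition}

Given $r,\epsilon>0$, consider covers in which all $r$-balls have finite horizons and
\begin{equation}\label{Horizon}
\frac{|\hor(g,\mathcal U)|}{|\hor(B(g,r),\mathcal U)|}>1-\epsilon\quad\text{for all }g\in G.
\end{equation}
The group $G$ is \textbf{coarsely amenable} if for all $r$ and $\epsilon$ it has a uniformly bounded cover of this kind. That is equivalent to Property A \cite[Section 6]{CDV}.

\begin{Definition}
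$G$ is \textbf{subpolynomially amenable} if for all $r,\epsilon>0$ there are a cover $\mathcal U$ satisfying \eqref{Horizon} and a function $\rho(t)=t^{o(1)}$ such that $\diam(U_i)\le\rho(|g|)$ whenever $g\in U_i$.
\end{Definition}

\subsection{Thompson's groups}

Let $\mathfrak C=\{0,1\}^{\mathbb N}$. A finite set of binary words is a \textbf{complete prefix code} if each $\xi\in\mathfrak C$ begins with exactly one of them. The words of such a code are the leaves of a finite binary tree. Hence a code of $n$ words has exactly $n-1$ proper prefixes.

The group $V$ consists of all homeomorphisms of $\mathfrak C$ given by a \textbf{table}
$$g(u_i\xi)=v_i\xi\qquad(1\le i\le n,\ \xi\in\mathfrak C),$$
where $\{u_i\}$ and $\{v_i\}$ are complete prefix codes of $n$ words. The subgroups $F$ and $T$ consist of the elements preserving the lexicographic order and the associated cyclic order, respectively. All three groups are finitely generated (see \cite{CFP}).

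Let $n(g)$ be the least size of a table of $g$. We need one fact about the word metrics: for $G\in\{F,T,V\}$ there is $C_0\ge1$ such that
\begin{equation}\label{Metric}
n(g)-1\le C_0\cdot|g|\quad\text{and}\quad|g|\le C_0\cdot n(g)^2\qquad\text{for all }g\in G.
\end{equation}
Sharper estimates are proved in \cite{BCS} for $F$, in \cite{BCST} for $T$, and in \cite{Bi} for $V$.

\section{Marked pieces}\label{Marks}

Throughout this section $q\ge2$ is fixed and $a\in\{0,\ldots,q-1\}$. The main result is Proposition \ref{BarSize}.

\subsection{Pieces and their ranks}

Given a map $p:\mathfrak C\to\mathfrak C$ and a word $w$, define $p_w:\mathfrak C\to\mathfrak C$ by $p_w(\xi)=p(w\xi)$.

\begin{Definition}
A \textbf{piece} is a map of the form $g_w$, where $g\in V$ and $w$ is a possibly empty word. The \textbf{children} of a piece $p$ are $p_0$ and $p_1$. A piece is \textbf{flat} if it has the form $\xi\mapsto u\xi$, in which case the length of $u$ is its \textbf{level}.
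\end{Definition}

A piece is just a map. It does not remember the pair $(g,w)$ that produced it, and everything defined below depends on the map alone.

Children of a flat piece are flat, and their level is greater by one. For any piece $p$ the pieces $p_w$ are flat once $w$ is long enough. So we may define
$$n(p)=\begin{cases}1&\text{if $p$ is flat,}\\ n(p_0)+n(p_1)&\text{otherwise.}\end{cases}$$
Thus $n(p)$ counts the minimal words $w$ for which $p_w$ is flat. For $p\in V$ this is the least size of a table, as before.

\begin{Definition}
The \textbf{rank} of a piece $p$ is $\rk(p)=\lfloor\log_2n(p)\rfloor$. A child of a non-flat piece $p$ is \textbf{heavy} if it has the same rank as $p$. It is \textbf{light} if it has smaller rank.
\end{Definition}

A piece is flat if and only if its rank is $0$, so heavy children are not flat. A non-flat piece $p$ has at most one heavy child, since two would give $n(p)\ge2^{\rk(p)+1}$. For non-flat $p$ put $t(p)=0$ if both children are light, and put $t(p)=t(p')+1$ if $p'$ is the heavy child of $p$.

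\subsection{Deleting binary digits}

Number the binary digits of a non-negative integer by $0,1,2,\ldots$, starting from the least significant one. For $m>m'\ge0$ let $\sigma(m,m')$ be the highest position at which the digits of $m$ and $m'$ differ. Let $\lambda_a(m)$ be the integer obtained from $m$ by deleting the digits at all positions congruent to $a$ modulo $q$.

The next lemma is Valiant's argument \cite{Va}.

\begin{Lemma}\label{Digits}
a. If $m>m'$ and $\sigma(m,m')\not\equiv a\pmod q$, then $\lambda_a(m)>\lambda_a(m')$.\\
b. $\lambda_a(m)\le4m^{1-1/q}$ for all $m\ge0$.
\end{Lemma}

\begin{proof}
a. At position $\sigma(m,m')$ the digit of $m$ is $1$ and the digit of $m'$ is $0$. That position is kept, and the two numbers agree at all higher positions.

b. This is clear for $m=0$. If $2^{k-1}\le m<2^k$, then at least $\lfloor k/q\rfloor$ of the positions $0,\ldots,k-1$ are deleted. Therefore
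$$\lambda_a(m)\le2^{k-\lfloor k/q\rfloor}\le2\cdot(2^k)^{1-1/q}\le4m^{1-1/q}.\qedhere$$
\end{proof}

\subsection{The marking}

\begin{Definition}\label{MarkDef}
A piece $p$ is \textbf{$a$-marked} if one of the following holds, with congruences taken modulo $q$:\\
1. $p$ is flat and its level is congruent to $a$,\\
2. $p$ is not flat and $t(p)\equiv a$,\\
3. $p$ is not flat and has a light child $p'$ with $\sigma(\rk(p),\rk(p'))\equiv a$.
\end{Definition}

\begin{Observation}\label{Three}
Each piece is $a$-marked for at most three values of $a$.
\end{Observation}

Let $M_a(p)$ be the set of words $w$ such that $p_w$ is $a$-marked, while $p_v$ is not $a$-marked for any proper prefix $v$ of $w$. If $p$ is $a$-marked, then $M_a(p)$ consists of the empty word. Otherwise
\begin{equation}\label{Recursion}
M_a(p)=0M_a(p_0)\cup1M_a(p_1).
\end{equation}

\begin{Proposition}\label{BarSize}
For every piece $p$ the set $M_a(p)$ is a complete prefix code and
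$$|M_a(p)|\le2^q\cdot q^{\lambda_a(\rk(p))}.$$
\end{Proposition}

\begin{proof}
Choose $k$ so that $p_w$ is flat for all words $w$ of length $k$. By rule 1 of \ref{MarkDef}, every word of length $k+q$ has a prefix $w$ with $p_w$ marked. Hence $M_a(p)$ is a complete prefix code.

We prove the estimate by induction on the rank. If $\rk(p)=0$, then $p$ is flat. In that case $M_a(p)$ consists of all words of one length $j<q$, and the estimate holds.

Suppose $\rk(p)>0$ and put $\lambda=\lambda_a(\rk(p))$. We may assume $p$ is not marked. Let $p=p^0,p^1,\ldots,p^{t(p)}$ be obtained by passing repeatedly to the heavy child. Let $p^0,\ldots,p^{m-1}$ be the longest initial segment of this sequence that has no marked term, so that $m\ge1$. The numbers $t(p^i)=t(p)-i$ are consecutive integers, so rule 2 gives $m\le q-1$.

The pieces $p^0,\ldots,p^{m-1}$ have $m+1\le q$ children other than $p^1,\ldots,p^{m-1}$. Call them exits. By \eqref{Recursion}, $|M_a(p)|$ is the sum of $|M_a(p')|$ over all exits $p'$.

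Suppose an exit $p'$ is a light child of $p^i$. The piece $p^i$ is unmarked and has the same rank as $p$. Thus rule 3 and Lemma \ref{Digits} give $\lambda_a(\rk(p'))\le\lambda-1$. By induction,
$$|M_a(p')|\le2^q\cdot q^{\lambda-1}.$$
Since $p$ has a light child, this argument also shows $\lambda\ge1$.

The only other possible exit is $p^m$. It is marked, so $|M_a(p^m)|=1\le2^q\cdot q^{\lambda-1}$. Adding the bounds over at most $q$ exits completes the induction.
\end{proof}

\section{Subpolynomial amenability}\label{MainSection}

In this section we prove Theorem \ref{Main}. Two elements are put in the same cell if they are assembled from the same marked pieces, regardless of where those pieces are placed.

\begin{Definition}
The \textbf{$a$-inventory} of a piece $p$ is the set of maps
$$I_a(p)=\{p_w\mid w\in M_a(p)\}.$$
\end{Definition}

Pieces are injective, so different words of $M_a(p)$ give maps with disjoint images. In particular, $|I_a(p)|=|M_a(p)|$.

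\begin{Lemma}\label{Stable}
If $g,h\in V$, then $I_a(g)\ne I_a(h)$ for at most $6(n(g^{-1}h)-1)$ values of $a$.
\end{Lemma}

\begin{proof}
Let $n=n(g^{-1}h)$ and let $g^{-1}h(u_i\xi)=v_i\xi$, $1\le i\le n$, be a table. Then $h_{u_i}=g_{v_i}$ for all $i$.

Consider the pieces $h_w$, with $w$ a proper prefix of some $u_i$, together with the pieces $g_w$, with $w$ a proper prefix of some $v_i$. There are at most $2(n-1)$ of them. By \ref{Three}, for all but $6(n-1)$ values of $a$ none of them is $a$-marked. For such $a$, repeated use of \eqref{Recursion} gives
$$I_a(h)=\bigcup_{i=1}^nI_a(h_{u_i})=\bigcup_{i=1}^nI_a(g_{v_i})=I_a(g).\qedhere$$
\end{proof}

\begin{Lemma}\label{Small}
If $g,h\in V$ and $I_a(g)=I_a(h)$, then $n(g^{-1}h)\le|I_a(g)|$.
\end{Lemma}

\begin{proof}
There is a bijection $w\mapsto w'$ from $M_a(h)$ to $M_a(g)$ with $h_w=g_{w'}$. That means $g^{-1}h(w\xi)=w'\xi$ for all $\xi$. Both sets are complete prefix codes, so this is a table of $g^{-1}h$.
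\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let the cells of $\mathcal P_a$ be the non-empty fibers of the map $g\mapsto I_a(g)$ on $G$. By \ref{Stable} and \eqref{Metric}, elements $g,h$ are separated by at most $6C_0\cdot d(g,h)$ of these partitions. This proves a).

Suppose $h,h'$ lie in the cell of $g$. Combining \ref{Small}, \ref{BarSize}, and \ref{Digits} we get
$$n(h^{-1}h')\le|I_a(g)|\le2^q\cdot q^{\,4\rk(g)^{1-1/q}}.$$
By \eqref{Metric},
$$d(h,h')\le C_0\cdot4^q\cdot q^{\,8\rk(g)^{1-1/q}}.$$
Finally, $\rk(g)\le\log_2(1+C_0|g|)\le C_1\log(2+|g|)$ for some $C_1\ge1$ depending only on $C_0$. Thus $L=\max(6C_0,8C_1)$ works for every $q$.
\end{proof}

\begin{Corollary}
The groups $F$, $T$, and $V$ are subpolynomially amenable. Moreover, for each $q\ge2$ they have a cover $\mathcal U$ such that:\\
a. every point lies in exactly $q$ elements of $\mathcal U$,\\
b. $p_{\mathcal U}$ is Lipschitz with constant $2L/q$,\\
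c. the elements of $\mathcal U$ containing $g$ have diameter at most $\rho_q(|g|)$.
\end{Corollary}

\begin{proof}
Let $\mathcal U$ consist of all cells of all partitions $\mathcal P_a$, indexed by the pairs $(a,U)$ with $U\in\mathcal P_a$. Properties a) and c) are immediate. Each partition separating $g$ from $h$ contributes $2/q$ to $\|p_{\mathcal U}(g)-p_{\mathcal U}(h)\|$, and the others contribute nothing. This gives b).

Each $h\in B(g,r)$ has at most $Lr$ indices in its horizon that are not in $\hor(g,\mathcal U)$. Hence
$$|\hor(B(g,r),\mathcal U)|\le q+Lr\cdot|B(1,r)|,$$
and \eqref{Horizon} holds once $q$ is large.
\end{proof}

\section{Graph sequences and Thompson's groups}\label{Graphs}

The purpose of this section is to prove Theorem \ref{Finite} and to exclude two classes of coarsely non-amenable graph sequences from $V$, hence also from $F$ and $T$. We write $|\Theta|$ for the number of vertices of a finite graph $\Theta$ and $e(\Theta)$ for the number of its edges.

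\begin{Definition}[compare \cite{BST}]\label{RegularDef}
A map $\varphi$ from the vertex set of a graph to $G$ is \textbf{$K$-regular} if its fibers have at most $K$ points and $d(\varphi(x),\varphi(y))\le K$ for adjacent $x,y$. A sequence of graphs \textbf{maps regularly} to $G$ if its terms have $K$-regular maps to $G$ for one value of $K$.
\end{Definition}

If a coarse disjoint union of connected graphs of bounded degree embeds coarsely in $G$, then these graphs map regularly to $G$.

\subsection{Cutting finite graphs}

We start with the standard ball growing argument (see \cite{Aw}).

\begin{Lemma}\label{Balls}
Let $0<\epsilon\le1$. From any finite graph $\Theta$ one can remove at most $\epsilon\cdot e(\Theta)$ edges so that each component has diameter at most $2+8\epsilon^{-1}\log|\Theta|$ in its own graph metric.
\end{Lemma}

\begin{proof}
Pick a non-isolated vertex $x$. Let $e_r$ be the number of edges with both ends at distance at most $r$ from $x$. Take the least $r\ge1$ with $e_{r+1}\le(1+\epsilon)e_r$. Then $(1+\epsilon)^{r-1}\le e_r\le|\Theta|^2$, so $r\le1+4\epsilon^{-1}\log|\Theta|$.

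At most $\epsilon\cdot e_r$ edges leave the closed $r$-ball about $x$. Remove them, set the ball aside, and repeat in the rest of the graph. The balls set aside have disjoint edge sets, which gives the bound on the number of removed edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Finite}]
We may assume $\epsilon\le1$. Let $\varphi:\Theta\to V$ be $K$-regular, where $|\Theta|=n$. Apply \ref{Balls} with $\epsilon/2$ and let $\Theta'$ be one of the resulting components.

After composing $\varphi|\Theta'$ with a left translation, we may assume that it sends some vertex to $1$. Then $|\varphi(x)|\le R$ on $\Theta'$, where
$$R=K(2+16\epsilon^{-1}\log n).$$
Fix $q\ge2$ with $LK/q\le\epsilon/2$. By \ref{Main}, the images of the ends of an edge are separated by at most $LK$ of the $q$ partitions. So some $\mathcal P_a$ separates the images of the ends of at most $\frac\epsilon2\cdot e(\Theta')$ edges. Remove those edges. Each remaining component of $\Theta'$ is mapped into one cell, so it has at most $K(|S|+1)^{\rho_q(R)}$ vertices.

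Do this for every $\Theta'$. In total at most $\epsilon\cdot e(\Theta)$ edges are removed. Since $q$ depends only on $K$ and $\epsilon$, the bound has the required form with $\delta=1/q$.
\end{proof}

\subsection{Graphs of large girth}

A path is \textbf{reduced} if it never traverses an edge and then immediately traverses it back.

\begin{Lemma}\label{Branching}
Suppose $H$ is a non-empty finite graph with $e(H)\ge\frac54|H|$ and $\girth(H)\ge5$. Then $H$ has a non-empty subgraph $H_0$ such that:\\
a. $e(H_0)\ge|H_0|$,\\
b. for each $r\ge0$, every oriented edge of $H_0$ is the last edge of at least $2^{\lfloor r/4\rfloor}$ reduced paths in $H_0$ of length $r+1$.
\end{Lemma}

\begin{proof}
Among non-empty subgraphs with $e(H_0)\ge\frac54|H_0|$ choose one with the fewest vertices. It contains a cycle, so $|H_0|\ge5$.

Deleting a vertex of degree at most $1$ would preserve the inequality. So would deleting four consecutive vertices of degree $2$, as that removes at most five edges. By minimality, all degrees in $H_0$ are at least $2$, and among any four consecutive vertices of a reduced path one has degree at least $3$. Thus a reduced path can always be extended backwards, and it has at least two such extensions by four edges.
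\end{proof}

\begin{Corollary}\label{Girth}
Suppose $\Theta_i$ are finite graphs with all degrees at least $3$ and $|\Theta_i|\to\infty$. If $\girth(\Theta_i)\ge(\log|\Theta_i|)^c$ for some $c>0$, then $\{\Theta_i\}$ does not map regularly to $V$.
\end{Corollary}

\begin{proof}
Suppose it does, and let $i$ be large. Apply \ref{Finite} with $\epsilon=\frac1{12}$. At least $\frac{11}{12}\cdot\frac32|\Theta_i|$ edges remain, so some component $H$ has $e(H)\ge\frac{11}8|H|$. Also, $\log|H|\le(\log|\Theta_i|)^{o(1)}$.

Let $r$ be the largest integer with $2(r+1)<\girth(\Theta_i)$. Different reduced paths of length $r+1$ with a common end have different starting points. Hence $|H|\ge2^{\lfloor r/4\rfloor}$ by \ref{Branching}. For large $i$ the two estimates contradict each other.
\end{proof}

\subsection{Homology covers}

The \textbf{homology cover} $\widehat\Theta$ of a connected finite graph $\Theta$ is the cover corresponding to the kernel of $\pi_1(\Theta)\to H_1(\Theta;\mathbb Z/2)$. A closed path in $\Theta$ lifts to a closed path exactly if it traverses each edge an even number of times. These covers were brought into the study of Property A in \cite{AGSp}. Their girth is too small, relative to their size, for \ref{Girth} to apply. We use the following estimate instead.

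\begin{Lemma}\label{CoverLemma}
Suppose $\girth(\Theta)>2(r+1)$, where $r\ge1$. If $H$ is a non-empty subgraph of $\widehat\Theta$ with $e(H)\ge\frac{11}8|H|$, then
$$2+88\log|H|\ge2^{\lfloor r/4\rfloor}.$$
\end{Lemma}

\begin{proof}
Apply \ref{Balls} to $H$ with $\epsilon=\frac1{11}$. Some component $H'$ satisfies $e(H')\ge\frac54|H'|$ and has diameter at most $D=2+88\log|H|$. Let $H_0\subset H'$ be given by \ref{Branching}.

Fix $x_0\in H'$. For $x\in H'$ let $\chi(x)$ be the set of edges of $\Theta$ traversed an odd number of times by the projection of a path from $x_0$ to $x$. It does not depend on the path, and $|\chi(x)|\le D$.

Crossing an edge of $H'$ either adds its projection to $\chi$ or removes it. Orient each edge of $H_0$ in the direction of removal. Call a reduced path in $H_0$ of length $r+1$ good if its last edge is traversed in that direction. There are at least $e(H_0)\cdot2^{\lfloor r/4\rfloor}$ good paths. Hence at least $2^{\lfloor r/4\rfloor}$ of them start at one vertex $x$.

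Their projections are distinct reduced paths of length $r+1$ with a common starting point. By the assumption on the girth, none of the projections repeats an edge, and their last edges are pairwise different. The last edge of such a projection belongs to $\chi$ just before it is crossed, and it was not crossed earlier. So it belongs to $\chi(x)$. Therefore $D\ge|\chi(x)|\ge2^{\lfloor r/4\rfloor}$.
\end{proof}

\begin{Corollary}\label{Covers}
Suppose $\Theta_i$ are connected finite graphs with all degrees at least $3$ and $|\Theta_i|\to\infty$. If $\girth(\Theta_i)\ge c\log|\Theta_i|$ for some $c>0$, then $\{\widehat\Theta_i\}$ does not map regularly to $V$.
\end{Corollary}

\begin{proof}
Put $N=|\Theta_i|$ and remove any set of at most $\frac1{12}e(\widehat\Theta_i)$ edges from $\widehat\Theta_i$. As in \ref{Girth}, some component $H$ has $e(H)\ge\frac{11}8|H|$. By \ref{CoverLemma} there is $c'>0$ such that $\log|H|\ge N^{c'}$ for all large $i$.

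On the other hand $|\widehat\Theta_i|\le N\cdot2^{N^2}$, so $\log\log|\widehat\Theta_i|=O(\log N)$. If the sequence mapped regularly to $V$, Theorem \ref{Finite} would give a set of edges whose removal leaves only components with $\log|H|\le N^{o(1)}$.
\end{proof}

\begin{Remark}\label{OstrovskiiRemark}
Take for $\Theta_i$ regular graphs of a fixed degree at least $3$ whose diameter is at most a constant multiple of their girth. They satisfy the hypothesis of \ref{Covers}. Ostrovskii \cite{Os} proved that the graphs $\widehat\Theta_i$ embed in $l_1$ with uniformly bounded distortion. Thus no Poincar\'e inequality for maps to $l_1$ can account for their absence from $V$.
\end{Remark}

\section{Addendum}\label{Addendum}

The uniform Roe algebra $C_u^*(G)$ is the norm closure of the bounded operators $A$ on $l_2(G)$ whose matrix entries $A_{g,h}$ vanish when $d(g,h)$ is large. An element of $C_u^*(G)$ is a \textbf{ghost} if its entries tend to $0$ at infinity. Roe and Willett \cite{RW} proved that Property A is equivalent to compactness of all ghosts. For Thompson's groups, a non-compact ghost would have to decay very slowly.

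\begin{Proposition}
Let $G$ be $F$, $T$, or $V$, and let $A\in C_u^*(G)$. If there are $C,c>0$ such that $|A_{g,h}|\le C\exp(-|g|^c)$ for all $g,h$, then $A$ is compact.
\end{Proposition}

\begin{proof}
Let $P_U$ be the projection onto $l_2(U)$. For a bounded operator $B$ put
$$\Phi_q(B)=\frac1q\sum_{a=0}^{q-1}\ \sum_{U\in\mathcal P_a}P_UBP_U.$$
The map $\Phi_q$ has norm at most $1$. By \ref{Main} it multiplies $B_{g,h}$ by a number between $1-L\cdot d(g,h)/q$ and $1$. If the entries of $B$ vanish for $d(g,h)\ge r$, the Schur test gives
$$\|\Phi_q(B)-B\|\le\frac{Lr}q\cdot|B(1,r)|\cdot\|B\|.$$
By density, $\Phi_q(A)\to A$ in norm.

Now fix $q$. Given a cell $U$, let $m$ be the least length of its elements. Then
$$\|P_UAP_U\|\le|U|\cdot Ce^{-m^c}\le C(|S|+1)^{\rho_q(m)}e^{-m^c},$$
which tends to $0$ as $m\to\infty$. Cells are finite, and only finitely many have a given value of $m$. Hence $\Phi_q(A)$ is compact for every $q$, and so is $A$.
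\end{proof}

\begin{Remark}
One can apply \ref{Main} again inside each cell. Each round multiplies $\log\log$ of the diameter by about $1-1/q$, but the Lipschitz constants of the rounds add up, so this does not give Property A. Valiant's lemma is close to optimal for general acyclic graphs \cite{Sch}, so going further seems to need another idea.
\end{Remark}

\begin{Problem}
Can $\rho_q(t)$ in Theorem \ref{Main} be replaced by $C_q\log(2+t)$? Can it be replaced by a constant $C_q$?
\end{Problem}

The box space of \cite{AGSp} is obtained by taking homology covers repeatedly, and Corollary \ref{Covers} does not apply to it.

\begin{Problem}
Does that box space embed coarsely in $V$?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{AGSa} G. Arzhantseva, V. Guba, M. Sapir, \emph{Metrics on diagram groups and uniform embeddings in a Hilbert space}, Comment. Math. Helv. 81 (2006), 911--929.

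\bibitem{AGSp} G. Arzhantseva, E. Guentner, J. \v Spakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. 22 (2012), 22--36.

\bibitem{Aw} B. Awerbuch, \emph{Complexity of network synchronization}, J. ACM 32 (1985), 804--823.

\bibitem{BST} I. Benjamini, O. Schramm, \'A. Tim\'ar, \emph{On the separation profile of infinite graphs}, Groups Geom. Dyn. 6 (2012), 639--658.

\bibitem{Bi} J.-C. Birget, \emph{The groups of Richard Thompson and complexity}, Internat. J. Algebra Comput. 14 (2004), 569--626.

\bibitem{BCS} J. Burillo, S. Cleary, M. Stein, \emph{Metrics and embeddings of generalizations of Thompson's group $F$}, Trans. Amer. Math. Soc. 353 (2001), 1677--1689.

\bibitem{BCST} J. Burillo, S. Cleary, M. Stein, J. Taback, \emph{Combinatorial and metric properties of Thompson's group $T$}, Trans. Amer. Math. Soc. 361 (2009), 631--652.

\bibitem{CFP} J. W. Cannon, W. J. Floyd, W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

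\bibitem{CDV} M. Cencelj, J. Dydak, A. Vavpeti\v c, \emph{Coarse amenability versus paracompactness}, J. Topol. Anal. 6 (2014), 125--152.

\bibitem{DS} A. Dranishnikov, M. Sapir, \emph{On the dimension growth of groups}, arXiv:1008.3868.

\bibitem{El} G. Elek, \emph{Uniform local amenability implies Property A}, Proc. Amer. Math. Soc. 149 (2021), 2573--2577.

\bibitem{EGS} P. Erd\H os, R. L. Graham, E. Szemer\'edi, \emph{On sparse graphs with dense long paths}, Comput. Math. Appl. 1 (1975), 365--369.

\bibitem{Fa} D. Farley, \emph{Proper isometric actions of Thompson's groups on Hilbert space}, Int. Math. Res. Not. 2003, no. 45, 2409--2414.

\bibitem{Fu} K. Fujiwara, \emph{Thompson's group $F$ is not weakly amenable}, arXiv:2610.27932.

\bibitem{GK} E. Guentner, J. Kaminker, \emph{Exactness and uniform embeddability of discrete groups}, J. London Math. Soc. 70 (2004), 703--718.

\bibitem{OAI} OpenAI, \emph{Thompson's group $F$ is nonamenable}, preprint, September 2026.

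\bibitem{Osa} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. 225 (2020), 159--191.

\bibitem{Os} M. I. Ostrovskii, \emph{Low-distortion embeddings of graphs with large girth}, J. Funct. Anal. 262 (2012), 3548--3555.

\bibitem{Oz} N. Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 691--695.

\bibitem{RW} J. Roe, R. Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. 266 (2014), 1674--1684.

\bibitem{Sc} E. Scarparo, \emph{Relatively amenable actions of Thompson's groups}, arXiv:2109.01111.

\bibitem{Sch} G. Schnitger, \emph{On depth-reduction and grates}, 24th Annual Symposium on Foundations of Computer Science (1983), 323--328.

\bibitem{ST} D. D. Sleator, R. E. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. 26 (1983), 362--391.

\bibitem{Va} L. G. Valiant, \emph{Graph-theoretic arguments in low-level complexity}, Lecture Notes in Comput. Sci. 53, Springer, 1977, 162--176.

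\bibitem{Wi} R. Willett, \emph{Property A and graphs with large girth}, J. Topol. Anal. 3 (2011), 377--384.

\bibitem{Yu} G. Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. 139 (2000), 201--240.

\end{thebibliography}
\end{document}
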